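\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Log terminal singularities without resolutions of Fano type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\ge 3$, an isolated log terminal singularity
is constructed which has no resolution of Fano type. This answers
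the existence problem of Boucksom, Jonsson and Trusiani in the
negative, starting from the lowest possible dimension.

Such resolutions are shown to be missing also for a terminal
hypersurface singularity and for a Gorenstein quotient singularity.
In every dimension $n\ge 4$ the answer remains negative when the
resolution is allowed to be an orbifold.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}\label{s:0}

\subsection{Statement of main results}
Let $X$ be a normal complex space with $K_X$ $\Q$-Cartier. By a
\emph{modification} we mean a projective bimeromorphic morphism
$\pi:Y\to X$ with $Y$ normal. It is a \emph{resolution} if $Y$ is
smooth. We do not require $\pi$ to be an isomorphism over the smooth
locus of $X$.

Following \cite{BJT}, a resolution is of \emph{Fano type} if $-K_Y$
carries a singular Hermitian metric such that
\begin{itemize}
\item[(i)] locally over $X$, its curvature current is bounded below
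by $-C\pi^*\omega$, with $\omega$ a K\"ahler form and $C$ a constant;
\item[(ii)] its multiplier ideal is trivial.
\end{itemize}
The algebraic form of this condition asks for an effective
$\Q$-divisor $B_Y$ such that $(Y,B_Y)$ is klt and $K_Y+B_Y$ is
$\Q$-linearly trivial over $X$. Our results hold for both forms.

A space with such a resolution is klt. The converse problem was
raised in \cite{BJT}; see also \cite{PT}. We state it in affirmative
form.

\begin{conjecture}\label{c:main}
Every compact K\"ahler space with klt singularities has a resolution
of Fano type.
\end{conjecture}

For surfaces the minimal resolution has this property. Dimension two
turns out to be the last one in which the conjecture holds. For
$n\ge 3$ put $d=6n-2$ and
\[
X_n=\bigl\{x_1^{6n-8}+\cdots+x_{n-1}^{6n-8}+z^2+w^3=0\bigr\}/\mu_d,
\]
where $\mu_d$ acts on $(x_1,\ldots,x_{n-1},z,w)$ with weights
$(-1,\ldots,-1,3,2)$.

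\begin{theorem}\label{t:isolated}
The origin is an isolated klt singularity of the $n$-fold $X_n$.
Every resolution of the germ $(X_n,0)$ contains a prime divisor $E$
over $0$ with discrepancy
\[
a(E,X_n,B)\ \ge\ n-\tfrac52
\]
for all effective $\Q$-divisors $B$ such that $(X_n,B)$ is log
canonical at $0$. The germ has no resolution of Fano type.
\end{theorem}

\begin{corollary}\label{c:compact}
For each $n\ge 3$ there is a projective $n$-fold with ample canonical
divisor and isolated klt singularities which has no resolution of
Fano type. Thus Conjecture~\ref{c:main} holds in dimension $n$ if and
only if $n\le 2$.
\end{corollary}

The conjecture is not saved by restricting the singularities of $X$
to either of the two most familiar classes.

\begin{theorem}\label{t:terminal}
The isolated hypersurface singularity
\[
x_1^7+x_2^7+x_3^7+y_1^9+\cdots+y_6^9=0
\]
is terminal and has no resolution of Fano type.
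\end{theorem}

\begin{theorem}\label{t:quotient}
Let $G\subset {\rm SL}_5(\C)$ be generated by the diagonal matrices
of determinant one with entries in $\mu_{11}$ and by the cyclic
permutation of the coordinates. Then $(\C^5/G,0)$ has no resolution
of Fano type.
\end{theorem}

Nor is it saved by allowing quotient singularities on $Y$.

\begin{theorem}\label{t:orbifold}
The hypersurface
\[
H=\bigl\{z^2+u^{36}(x^2+y^2)+u^{27}w^3+x^6+y^6+w^6=0\bigr\}\subset\C^5
\]
has canonical singularities. For $n\ge 4$, the germ of
$H\times\C^{n-4}$ at the origin has no orbifold resolution of Fano
type.
\end{theorem}

All four theorems remain true if $(Y,B_Y)$ is only required to be log
canonical.

\subsection{Motivations}

\subsubsection*{Canonical metrics on singular spaces}
A standard way to study a singular K\"ahler--Einstein metric is to
approximate it by smooth metrics on a resolution. Sz\'ekelyhidi
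\cite{Sz} obtained RCD structures from approximations of constant
scalar curvature. Boucksom, Jonsson and Trusiani \cite{BJT} proved
that coercivity of the Mabuchi energy passes from $X$ to a resolution
of Fano type, which supplies such approximations. The same hypothesis
is used by Pan and T\^o \cite{PT}. Conjecture~\ref{c:main} would have
made it automatic.

The varieties of Corollary~\ref{c:compact} carry singular
K\"ahler--Einstein metrics by \cite{EGZ}. So does the Fano orbifold
$\PP^5/G$, with $G$ as in Theorem~\ref{t:quotient}, to which the
Fubini--Study metric descends. The hypothesis is therefore a real
restriction, even among K\"ahler--Einstein spaces.

\subsubsection*{Extraction of divisors}
By \cite{BCHM}, the exceptional divisors of non-positive discrepancy
for a klt pair $(X,B)$ can be extracted by a modification. The
algebraic form of the conjecture says that, for a good choice of $B$,
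these divisors are enough to make $X$ smooth.

Two known phenomena work against this. Some divisors appear on every
resolution; these are the essential divisors of the Nash problem
\cite{IK,JK}. And some singularities leave very little room for a
boundary, as in the theory of exceptional singularities
\cite{Sh,MP}. Our examples have both features at once.

\subsection{Contents of the paper}
In \S\ref{s:1} the Fano type condition is reduced to two inequalities
between Lelong numbers and log discrepancies. Demailly's
approximation method allows us to test them on holomorphic functions.

In \S\ref{s:2} we prove Theorems~\ref{t:isolated} and
\ref{t:terminal}. In both cases one valuation limits the size of a
boundary, while another is forced to appear on the resolution. The
two are compared monomial by monomial.

In \S\ref{s:3} we prove Theorems~\ref{t:quotient} and
\ref{t:orbifold}. There every boundary is too small along a whole
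stratum of terminal singularities, and the stratum cannot be modified
at all.

\begin{remark}
We do not decide whether canonical threefolds have resolutions of
Fano type, or whether klt threefolds have orbifold resolutions of
Fano type. The results say nothing against resolving by a sequence of
modifications, each of Fano type over the previous one.
\end{remark}

\section{Boundaries and valuations}\label{s:1}

\subsection{Admissible modifications}
A \emph{divisorial valuation} is a positive multiple $v=c\ord_F$ of
the order along a prime divisor $F$ on a modification of $X$. Its log
discrepancy is $A_X(v)=c\,(1+a(F,X))$. We write $F(f)$ for
$\ord_F(f)$ and $A_X(F)$ for $A_X(\ord_F)$.

If $\psi$ is plurisubharmonic (psh), $F(\psi)$ is the generic Lelong
number along $F$ of the pull-back of $\psi$, and $v(\psi)=cF(\psi)$.
The normalization is $F(\log|f|)=F(f)$. We call $\psi$ \emph{log
canonical} if $F(\psi)\le A_X(F)$ for all $F$.

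We shall use the formula for finite covers \cite[5.20]{KM}: if
$q:X'\to X$ is finite and $K_{X'}+B'=q^*(K_X+B)$, then a divisorial
valuation of $X'$ and its restriction to $X$ have the same log
discrepancy with respect to the two pairs.

\begin{definition}
A modification $\pi:Y\to X$ is \emph{admissible} at $0\in X$ if there
is a log canonical psh function $\psi$ on a neighborhood $\Omega$ of
$0$ such that
\begin{equation}\label{e:adm}
E(\psi)\ \ge\ A_X(E)-1
\end{equation}
for every prime divisor $E\subset\pi^{-1}(\Omega)$.
\end{definition}

\begin{lemma}\label{l:adm}
A modification $\pi$ is admissible at every point in each of the
following cases.
\begin{enumerate}
\item There is an effective $\Q$-divisor $B_Y$ such that $(Y,B_Y)$ is
log canonical and $K_Y+B_Y$ is $\Q$-linearly trivial over $X$.
\item $\pi$ is a resolution, or an orbifold resolution, of Fano type.
\end{enumerate}
\end{lemma}

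\begin{proof}
(1) Put $B=\pi_*B_Y$. Then $K_Y+B_Y=\pi^*(K_X+B)$, so $(X,B)$ is log
canonical and $B$ is $\Q$-Cartier. Write $B=\frac1r\dv f$ near $0$
and take $\psi=\frac1r\log|f|$. The coefficient of $E$ in $B_Y$ is
$1-A_X(E)+E(\psi)$, and it is non-negative.

(2) Let $\sigma$ generate $\OO(rK_X)$ near $0$. A metric on $-K_Y$ is
the same as a measure on $Y$. Where $\pi$ is an isomorphism, write
this measure as $e^{-2\psi}|\sigma|^{2/r}$. In coordinates $y$ on $Y$
we have $\pi^*\sigma=g\,(dy)^{\otimes r}$ with $g$ meromorphic, and
the local weight of the metric is
\[
\varphi=\psi\circ\pi-\tfrac1r\log|g|.
\]
By (i), after adding to $\psi$ a multiple of a K\"ahler potential we
may assume that all these weights are psh. Then $\psi$ is psh outside
a subset of codimension at least two. Since $X$ is normal, it extends
to a psh function near $0$.

The generic Lelong number of $\varphi$ along $E$ is
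$E(\psi)-A_X(E)+1$, which proves \eqref{e:adm}. By (ii) the measure
has locally finite mass. Computing this mass near a general point of
any divisor $F$ over $X$ gives $F(\psi)<A_X(F)$.

For an orbifold, argue in orbifold charts. If the chart is ramified
to order $m$ along $E$, one gets $E(\psi)\ge A_X(E)-1/m$, which
implies \eqref{e:adm}.
\end{proof}

From now on we only use admissibility.

\subsection{Comparison of Lelong numbers}
The next lemma is a form of Demailly's approximation of psh
functions; cf.\ \cite{De,BFJ}.

\begin{lemma}\label{l:psh}
Let $\Omega$ be a connected Stein open set, relatively compact in the
domain of a psh function $\psi$. Let $s,v$ be divisorial valuations
whose centers meet $\Omega$, and let $c>0$. If $v(f)\le c\,s(f)$ for
all non-zero $f\in\OO(\Omega)$, then $v(\psi)\le c\,s(\psi)$.
\end{lemma}

\begin{proof}
After rescaling, $s=\ord_S$ and $v=\ord_V$ for prime divisors $S,V$
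on a resolution $p:Z\to\Omega$. Let $M$ be $p$-very ample and put
$L=K_Z+(n+1)M$, where $n=\dim Z$.

The manifold $Z$ is K\"ahler and weakly pseudoconvex. By Nadel
vanishing \cite{De}, the sheaf $L\otimes\J(m\psi)$ is $0$-regular over
$\Omega$ with respect to $M$, for every $m$. As $\Omega$ is Stein, it
is generated by global sections.

At a very general point of $S$ the multiplier ideal is
$\OO(-\lfloor mS(\psi)\rfloor S)$, and likewise for $V$. Hence there
is a section $t_m$ of $L$ with
\[
\ord_S t_m\le mS(\psi),\qquad \ord_V t_m\ge mV(\psi)-1.
\]
Fix a non-zero homomorphism $p_*L\to\OO_\Omega$. It is given by
multiplication by a meromorphic section of $L^{-1}$. So it changes
the orders along $S$ and $V$ by constants independent of $m$. Apply
the hypothesis to the image of $t_m$, divide by $m$, and let
$m\to\infty$.
\end{proof}

In particular, under the hypothesis of the lemma,
\begin{equation}\label{e:bound}
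v(\psi)\ \le\ c\,A_X(s)\qquad\text{for every log canonical }\psi .
\end{equation}

\subsection{Valuations on hypersurfaces}
Let $X=\{g=0\}$ be a normal hypersurface, with $g$ monic of degree
$e$ in one of the variables. Call a monomial \emph{reduced} if its
degree in that variable is less than $e$. Give the variables positive
weights $\gamma_i$. Assume that the leading power has the least
weight among the terms of $g$, and that the initial form
${\rm in}(g)$ is irreducible.

By Weierstrass division, each germ on $X$ has a unique expansion in
reduced monomials. The reduced monomials also form a basis of the
graded ring $\C[x]/({\rm in}(g))$, which is a domain. Therefore the
least weight occurring in the expansion defines a valuation
$v_\gamma$. It is divisorial, being proportional to the order along
the exceptional divisor of the weighted blow-up.

If two systems of weights satisfy these assumptions for the same
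distinguished variable, then
\begin{equation}\label{e:monomial}
\gamma_i\le c\,\gamma'_i\ \text{ for all } i
\quad\Longrightarrow\quad
v_\gamma(f)\le c\,v_{\gamma'}(f)\ \text{ for all } f.
\end{equation}
If $g$ is weighted homogeneous, adjunction gives
\begin{equation}\label{e:adjunction}
A_X(v_\gamma)=\sum\nolimits_i\gamma_i-\deg_\gamma g .
\end{equation}

\begin{lemma}\label{l:BP}
Let $X=\{\sum x_i^{a_i}=0\}$ with $\dim X\ge2$. Let $v$ be a
divisorial valuation centered at the origin, and put
$\alpha_i=v(x_i)$. Then
\[
A_X(v)\ \ge\ \sum\nolimits_i\alpha_i-\min\nolimits_j a_j\alpha_j .
\]
In particular $X$ is klt if $\sum 1/a_i>1$.
\end{lemma}

\begin{proof}
We may assume $v=\ord_F$. For each $j$, a generator of $\omega_X$ is
a constant multiple of
\[
\frac{\prod_i x_i}{x_j^{a_j}}\ \bigwedge_{i\ne j}\frac{dx_i}{x_i}.
\]
The wedge product has at most a simple pole along $F$. This gives the
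inequality.

Put $D=\min_j a_j\alpha_j>0$. Then $\alpha_i\ge D/a_i$, so
$A_X(v)\ge D(\sum 1/a_i-1)$. Since $X$ is smooth away from the
origin, the last assertion follows.
\end{proof}

\subsection{Purity}
We record two standard facts.

\begin{lemma}\label{l:purity}
Let $\pi:Y\to X$ be a modification, and suppose that the analytic
germ $(X,\xi)$ is $\Q$-factorial. Then every point over $\xi$ at
which $\pi$ is not a local isomorphism lies on an exceptional
divisor.
\end{lemma}

\begin{proof}
Such a point lies on a curve $C\subset\pi^{-1}(\xi)$, by Zariski's
main theorem. After shrinking $X$, choose an effective $\pi$-ample
divisor $M$. Then $\pi^*\pi_*M=M+D$ with $D$ effective and
exceptional. Since $(D.C)=-(M.C)<0$, the curve lies in the support of
$D$.
\end{proof}

\begin{lemma}\label{l:factorial}
Let $(X,\xi)$ be a hypersurface germ whose singular locus has
codimension at least three. Suppose that $\xi$ has arbitrarily small
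Stein neighborhoods whose smooth locus $U$ satisfies $H^2(U,\Z)=0$.
Then the germ is factorial.
\end{lemma}

\begin{proof}
Since $X$ is Cohen--Macaulay, the codimension assumption gives
$H^1(U,\OO)=0$. The exponential sequence then gives
${\rm Pic}(U)=0$.
\end{proof}

\section{Essential divisors}\label{s:2}

\subsection{The isolated examples}
Let $\tilde X\subset\C^{n+1}$ be the hypersurface in the definition
of $X=X_n$. Its equation is semi-invariant of weight $6$, because
$-(6n-8)\equiv 6 \pmod d$.

The weights $-1$ and $3$ are prime to $d$. So a point fixed by a
non-trivial element of $\mu_d$ lies on the $w$-axis, and this axis
meets $\tilde X$ only at the origin. Thus $\tilde X\to X$ is \'etale
away from the origin. Since
\[
\frac{n-1}{6n-8}+\frac12+\frac13>1,
\]
Lemma~\ref{l:BP} shows that $\tilde X$ is klt. Hence $X$ is klt, and
smooth away from $0$.

Take $z$ as the distinguished variable. Consider the two valuations
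given by the following weights on $(x_1,\ldots,x_{n-1},z,w)$:
\[
s:\ (3,\ldots,3,\ 9n-12,\ 6n-8),\qquad
v:\ \tfrac1d\,(d-1,\ldots,d-1,\ 3,\ 2).
\]
For $s$ the equation is homogeneous of degree $18n-24$. For $v$ its
initial form is $z^2+w^3$, which is irreducible. We use the same
letters for the restrictions of $s$ and $v$ to $X$. By
\eqref{e:adjunction} and \eqref{e:monomial},
\begin{equation}\label{e:sv}
A_X(s)=1,\qquad v(f)\le\frac{d-1}{3d}\,s(f)\quad\text{for all } f.
\end{equation}

The weights of $dv$ are congruent to those of the action. So $v$
takes integer values on $X$. As $v(w^{d/2})=1$, it is the order along
a prime divisor over $X$.

\begin{proposition}\label{p:essential}
Every resolution $Y$ of $(X,0)$ contains a prime divisor $E$ over $0$
such that $E(f)\le v(f)$ for all $f\in\OO_{X,0}$ and
\[
A_X(E)\ \ge\ n-1-\frac nd .
\]
\end{proposition}

\begin{proof}
Consider the effective $\Q$-divisor $D=\frac1d\dv(z^d)$ on $Y$. Its
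value under $v$ is $3/d$, which is not an integer. Every prime
divisor on $Y$ is Cartier, so it has integer value under $v$. Hence
some component $E$ of $D$ contains the center of $v$ and has a
non-integral coefficient.

Over $X\setminus\{0\}$ the cover $\tilde X\to X$ is \'etale, so $D$
is integral there. Thus $E$ maps to $0$. A local equation of $E$ has
$v$-value at least one. Therefore $E(f)\le v(f)$ for all
$f\in\OO_{X,0}$.

Extend $\ord_E$ to a valuation of $\tilde X$. Let
$\alpha=(\alpha_1,\ldots,\alpha_{n-1},\alpha_z,\alpha_w)$ be its
values on the coordinates. They are positive. Applying $E\le v$ to
$d$-th powers gives
\[
\alpha_i\le 1-\frac1d,\qquad \alpha_z\le\frac3d,\qquad
\alpha_w\le\frac2d .
\]
Invariant Laurent monomials have integer order along $E$. So for some
integer $j$,
\[
\alpha\equiv\frac jd\,(-1,\ldots,-1,3,2)\pmod{\Z^{n+1}} .
\]
As $d$ is even, $0<\alpha_w\le 2/d$ forces $2j\equiv2\pmod d$. Thus
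$j\equiv1$ or $j\equiv1+d/2$ modulo $d$. In the second case
$\alpha_z\equiv\frac3d+\frac12\pmod\Z$, contradicting
$0<\alpha_z\le 3/d$ and $d\ge16$. Hence $j\equiv1$, and
\[
\alpha=\tfrac1d\,(d-1,\ldots,d-1,3,2).
\]
Now Lemma~\ref{l:BP} and the formula for finite covers give
\[
A_X(E)\ \ge\ \frac{(n-1)(d-1)+3+2-6}{d}\ =\ n-1-\frac nd .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:isolated}]
Let $E$ be as in Proposition~\ref{p:essential}, and let $\psi$ be any
log canonical psh germ at $0$. By \eqref{e:sv} and \eqref{e:bound},
$E(\psi)\le(d-1)/3d$. Since $d=2(3n-1)$,
\[
A_X(E)-1-E(\psi)\ \ge\ n-2-\frac nd-\frac{d-1}{3d}
\ =\ n-\frac73-\frac{3n-1}{3d}\ =\ n-\frac52 .
\]
If $\psi=\frac1r\log|f|$ and $B=\frac1r\dv f$, the left side is
$a(E,X,B)$. This proves the bound on the discrepancy.

For $n\ge3$ the right side is positive. So \eqref{e:adm} fails, and
no resolution is admissible at $0$. By Lemma~\ref{l:adm}, none is of
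Fano type.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:compact}]
Compactify the affine variety $X_n$ to a projective variety which is
smooth away from $0$. Take the double cover branched along a general
member of $|2mM|$, with $M$ very ample and $m$ large. Its canonical
divisor is ample. It has two singular points, each analytically
isomorphic to $(X_n,0)$. Theorem~\ref{t:isolated} applies at these
points.

On the other hand, let $\pi:Y\to X$ be the minimal resolution of a
klt surface. Then $K_Y+B_Y=\pi^*K_X$ with $B_Y$ effective and
$(Y,B_Y)$ klt, so $\pi$ is of Fano type. Normal curves are smooth.
\end{proof}

\subsection{The terminal example}

\begin{proof}[Proof of Theorem~\ref{t:terminal}]
Let $X\subset\C^9$ be the hypersurface. Let $F$ be a divisor over the
origin, and let $D$ be the minimum of the numbers $7F(x_i)$ and
$9F(y_i)$. By Lemma~\ref{l:BP},
\[
A_X(F)\ \ge\ 3\lceil D/7\rceil+6\lceil D/9\rceil-D\ \ge\ 2D/21 .
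\]
The middle expression equals $2$ for $D=7$ and $3$ for $D=9$. In all
other cases $D\ge14$, so the last expression exceeds $1$. Hence $X$
is terminal. Its link is $6$-connected \cite{Mi}, so the germ is
factorial by Lemma~\ref{l:factorial}.

The tangent cone $x_1^7+x_2^7+x_3^7=0$ is reduced and irreducible. So
the blow-up of the origin has a single exceptional divisor $E$, of
discrepancy $8-7=1$. Its valuation is the one with all weights equal
to $1$.

We claim that $E$ is a divisor on every resolution $\pi:Y\to X$.
Write $K_Y=\pi^*K_X+R$. Since $X$ is terminal, $R$ is effective and
contains all exceptional divisors. Since the origin is singular,
$\pi$ is not a local isomorphism at any point over it. By
Lemma~\ref{l:purity}, the center of $E$ on $Y$ lies in the support of
$R$. If this center had codimension at least two, then
\[
2=A_X(E)=A_Y(E)+E(R)\ge 2+1,
\]
which is absurd. The claim follows.

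Let $s$ be given by the weight $9$ on each $x_i$ and $7$ on each
$y_i$. Take $x_1$ as the distinguished variable. By
\eqref{e:adjunction} and \eqref{e:monomial},
\[
A_X(s)=27+42-63=6,\qquad E(f)\le\tfrac17\,s(f)\quad\text{for all }f.
\]
By \eqref{e:bound}, every log canonical $\psi$ satisfies
$E(\psi)\le\frac67<1=A_X(E)-1$. So no resolution is admissible at the
origin.
\end{proof}

\section{Persistent singularities}\label{s:3}

\subsection{A criterion}

\begin{proposition}\label{p:persist}
Let $\Gamma\subset X$ be a subvariety which passes through $0$ and is
smooth or unibranch there. Assume that $X$ is Gorenstein, terminal
and analytically $\Q$-factorial at the general points of $\Gamma$.
Suppose that there are a divisorial valuation $s$ and a number $c>0$
with $cA_X(s)<\frac12$ such that, on arbitrarily small Stein
neighborhoods $\Omega$ of $0$,
\begin{equation}\label{e:izumi}
E(f)\ \le\ c\,A_X(E)\,s(f)
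\end{equation}
for all non-zero $f\in\OO(\Omega)$ and all divisors $E$ over $\Omega$
whose center contains $\Gamma\cap\Omega$.

Then every modification which is admissible at $0$ is an isomorphism
over the general points of $\Gamma$ near $0$.
\end{proposition}

\begin{proof}
Let $\psi$ be as in the definition of admissibility, and shrink
$\Omega$ so that Lemma~\ref{l:psh} applies. Suppose that the image of
an exceptional divisor $E$ contains $\Gamma\cap\Omega$. Since $X$ is
Gorenstein and terminal at a general point of $\Gamma$, we have
$A_X(E)\ge2$. By \eqref{e:izumi} and \eqref{e:bound},
\[
E(\psi)\ \le\ c\,A_X(s)\,A_X(E)\ <\ \tfrac12A_X(E)\ \le\ A_X(E)-1 .
\]
This contradicts \eqref{e:adm}. So a general point of $\Gamma$ near
$0$ is not in the image of any exceptional divisor, and
Lemma~\ref{l:purity} finishes the proof.
\end{proof}

To check \eqref{e:izumi} we use the following standard fact. If a
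function $f$ on a smooth space has multiplicity $k\ge1$ at a point,
then the pair with boundary $\frac1k\dv f$ is log canonical near that
point.

\subsection{The quotient example}

\begin{proof}[Proof of Theorem~\ref{t:quotient}]
Put $X=\C^5/G$. As $G\subset{\rm SL}_5(\C)$, the quotient map is
\'etale in codimension one and $X$ is Gorenstein. Let $s$ be the
restriction to $X$ of the order of vanishing at $0\in\C^5$. Then
$A_X(s)=5$.

Let $\ell$ be the line spanned by $(1,\ldots,1)$, and let $\Gamma$ be
its image. The stabilizer of a non-zero point of $\ell$ is generated
by the cyclic permutation. So along $\Gamma\setminus\{0\}$, $X$ is
locally the product of a line with the cyclic quotient singularity
$\frac15(1,2,3,4)$. All non-trivial elements of the stabilizer have
age $2$. Hence these points are singular, and they are terminal by
the Reid--Tai criterion \cite{Re}. Being quotient singularities, they
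are analytically $\Q$-factorial.

Let $f\ne0$ be a $G$-invariant holomorphic function on a ball
centered at $0$, with generic multiplicity $k$ along $\ell$. Its
lowest homogeneous part $f_0$ has degree $s(f)$. It is invariant, and
it vanishes to order at least $k$ along $\ell$.

Since $5$ is prime to $11$, the $G$-orbit of $\ell$ contains the line
through $(a,1)$ for every $a\in\mu_{11}^4$. So the non-zero polynomial
$f_0(x_1,\ldots,x_4,1)$ has multiplicity at least $k$ at all points
of this grid. The Schwartz--Zippel lemma with multiplicities
\cite{DKSS} bounds the sum of these multiplicities by $11^3$ times
the degree. Thus $11^4k\le 11^3s(f)$, that is, $k\le s(f)/11$.

If $k\ge1$, then $(\C^5,\frac1k\dv f)$ is log canonical at a general
point of $\ell$. Hence $(X,\frac1k\dv f)$ is log canonical at a
general point of $\Gamma$. For a divisor $E$ whose center contains
$\Gamma$ we get
\[
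E(f)\ \le\ k\,A_X(E)\ \le\ \tfrac1{11}\,A_X(E)\,s(f).
\]
If $k=0$ then $E(f)=0$. So \eqref{e:izumi} holds with $c=1/11$, and
$cA_X(s)=5/11<1/2$. By Proposition~\ref{p:persist}, every
modification which is admissible at $0$ is singular.
\end{proof}

\subsection{Orbifold resolutions}

\begin{proof}[Proof of Theorem~\ref{t:orbifold}]
Write the equation of $H$ as $z^2+h=0$. It is homogeneous of degree
$54$ for the weights $(9,9,9,1,27)$ on $(x,y,w,u,z)$. These weights
add up to $55$.

On $u=0$, the hypersurface is smooth away from the origin. On
$u\ne0$, rescaling the other variables identifies it with
$\C^*\times T$, where
\[
T=\bigl\{z^2+(x^2+x^6)+(y^2+y^6)+(w^3+w^6)=0\bigr\}\subset\C^4 .
\]
The polynomial $x^2+x^6$ has only non-degenerate critical points. So
the singular points of $T$ are isolated and of type $cA_1$, hence
terminal \cite{Re}. It follows that $H$ is normal and has rational
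singularities away from the origin. Its $a$-invariant is $54-55<0$.
By the criterion of Flenner and Watanabe \cite{Fl,Wa}, the origin is
rational too. As $H$ is Gorenstein, it is canonical.

Put $X=H\times\C^{n-4}$ and $\Gamma=\{x=y=w=z=0\}$. Let $s$ be the
valuation of $H$ given by the weights above, pulled back to $X$ by
giving weight zero to the remaining coordinates. By
\eqref{e:adjunction}, $A_X(s)=1$.

At a point $\xi\in\Gamma$ with $u\ne0$, the germ of $X$ is the
product of a smooth germ with
\[
z^2+x^2+y^2+w^3=0 .
\]
The link of this threefold singularity is a $5$-sphere \cite{Br}. So
$(X,\xi)$ is factorial by Lemma~\ref{l:factorial}. It is singular,
and its smooth locus is simply connected. Therefore it is not a
quotient singularity \cite{Pr}.

It remains to check \eqref{e:izumi}. Forgetting $z$ makes $X$ a
double cover $q:X\to\C^n$, with $K_X=q^*(K_{\C^n}+\frac12\dv h)$. Let
$\Omega$ be the preimage of a polydisc $P$ centered at $0$. For
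non-zero $f\in\OO(\Omega)$ let $N\in\OO(P)$ be its norm, and let $k$
be the generic multiplicity of $N$ along $q(\Gamma)$.

Then $N\in(x,y,w)^k$, so $s(N)\ge9k$. Since $s$ is invariant under
$z\mapsto-z$, we also have $s(N)=2s(f)$. Thus
\[
k\le\tfrac29\,s(f).
\]

Assume $k\ge1$, and let $\xi\in\Gamma$ be general. Near $q(\xi)$ the
pair $(P,\frac1k\dv N)$ is log canonical. So is $(P,\dv h)$, because
$\dv h$ is there the product of a Du Val singularity of type $A_2$
with a smooth germ. Taking the average of the two boundaries, we see
that
\[
\bigl(P,\ \tfrac12\dv h+\tfrac1{2k}\dv N\bigr)
\]
is log canonical near $q(\xi)$. Hence $(X,\frac1{2k}\dv N)$ is log
canonical near $\xi$. For a divisor $E$ whose center contains
$\Gamma\cap\Omega$ we obtain
\[
E(f)\ \le\ E(N)\ \le\ 2k\,A_X(E)\ \le\ \tfrac49\,A_X(E)\,s(f).
\]
If $k=0$ then $E(f)=0$. So \eqref{e:izumi} holds with $c=4/9$, and
$cA_X(s)<1/2$.

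By Proposition~\ref{p:persist}, every modification which is
admissible at the origin is an isomorphism over some point $\xi$ as
above. It therefore has a singular point which is not a quotient
singularity. By Lemma~\ref{l:adm}, $X$ has no orbifold resolution of
Fano type.
\end{proof}

\end{document}
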